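\documentclass[oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\SG}{{\mathbb{S}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title[The Euler characteristic of the commutative graph complex]{A short proof of the asymptotic formula for the Euler characteristic of the commutative graph complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

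\begin{abstract}
We give a short, self-contained proof of Borinsky's asymptotic formula for the Euler characteristic of Kontsevich's commutative graph complex. The generating function comes from an affine substitution in a ring of formal power series, and the oscillation in odd rank comes from a linear differential equation. The proof also yields a second term in odd rank. This term shows that the odd rank formula holds as a statement about quotients only away from the zeros of its cosine factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this article, a \emph{graph} is a finite one-dimensional CW complex whose vertices all have degree at least $3$. Loops and multiple edges are allowed. A connected graph $G$ with edge set $E_G$ and vertex set $V_G$ has \emph{rank} $|E_G|-|V_G|+1$. We call a graph \emph{even-orientable} if all its automorphisms permute its edges evenly.

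Kontsevich's \emph{even commutative graph complex} $\GC_+^g$ \cite{Kon} has one basis element, of degree $|E_G|$, for each isomorphism class of connected even-orientable graphs $G$ of rank $g$. Its differential contracts edges. We only need its Euler characteristic, which is a sum over this basis:
\[
\chi_g \;=\; \chi(\GC_+^g) \;=\; \sum\nolimits_G (-1)^{|E_G|}\,.
\]
Borinsky \cite[Thm.~1.1]{Bor} determined the growth of $\chi_g$. We prove his theorem in a sharper form. Put
\[
\theta_g=\sqrt{\frac{\pi g}{4}}-\frac{\pi g}{4}-\frac{\pi}{8}\,,\qquad
A_g=\frac{\sqrt2}{g}\,e^{\sqrt{\pi g/4}}\left(\frac{g}{2\pi e}\right)^{g/2},\qquad
\kappa_\pm=\frac{\sqrt\pi\,(36\pm\pi)}{96}\,.
\]

\begin{theorem}
\label{thm:main}
As $g\to\infty$,
\[
\chi_g\;=\;
\begin{cases}
\displaystyle (-1)^{g/2}\sqrt{\frac{8\pi}{g^3}}\left(\frac{g}{2\pi e}\right)^{g}\bigl(1+\bigO(1/g)\bigr) & \text{for even $g$,}\\[12pt]
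\displaystyle A_g\left(\cos\theta_g+\frac{\kappa_-\sin\theta_g-\kappa_+\cos\theta_g}{\sqrt g}+\bigO(1/g)\right) & \text{for odd $g$.}
\end{cases}
\]
\end{theorem}

One point in the original statement needs a correction. For odd $g$ it reads $\chi_g\sim A_g\cos\theta_g$, where $\sim$ means that the quotient tends to $1$. The argument in \cite[\S9]{Bor} estimates a complex number up to a relative error $\bigO(g^{-1/4})$ and then takes the real part. It therefore gives $\chi_g=A_g(\cos\theta_g+\bigO(g^{-1/4}))$, which Theorem~\ref{thm:main} contains. The statement about quotients, taken over all odd $g$, is false. The following corollary says exactly where it holds.

\begin{corollary}
\label{cor:ratio}
Along a sequence of odd integers $g\to\infty$, we have $\chi_g\sim A_g\cos\theta_g$ if and only if $\sqrt g\,|\cos\theta_g|\to\infty$. This condition holds along a set of density one in the odd integers, but not along all odd integers.
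\end{corollary}

Since $\dim H(\GC^g_+)\geq|\chi_g|$, the theorem bounds the total homology from below.

\begin{corollary}
\label{cor:bound}
Let $0<C<(2\pi e)^{-1}$. Then $\dim H(\GC_+^g)>(Cg)^g$ for all large even $g$, and $\dim H(\GC_+^g)>(Cg)^{g/2}$ for all large odd $g$ with $|\cos\theta_g|\geq g^{-1/2}$. The last condition excludes $\bigO(\sqrt T)$ odd ranks $g\leq T$.
\end{corollary}

In \cite[Thm.~1.2]{Bor}, this bound is deduced for all large $g$ from the statement about quotients. We neither prove nor disprove it for the excluded ranks.

\subsection{The moduli space of curves and the odd graph complex}
Chan, Galatius, and Payne \cite[Thms.~1.2 and~1.3]{CGP} proved that $\mathrm{Gr}^W_{6g-6}H^k(\M_g;\Q)\cong H_{6g-6-k}(\GC_+^g)$. So the three statements above also hold for the top weight cohomology of $\M_g$.

The \emph{odd} complex $\GC_-^g$ is graded by the number of vertices. It is spanned by the connected graphs of rank $g$ whose automorphisms $\alpha$ all satisfy $\sign(\alpha_E)\det(\alpha_{H_0})\det(\alpha_{H_1})=1$. The subscripts indicate the induced maps on edges and on homology. A few changes of sign in our proof give the following version of \cite[Thm.~1.4]{Bor}.

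\begin{theorem}
\label{thm:odd}
Theorem~\ref{thm:main} remains true with $-\chi(\GC_-^g)$ in place of $\chi_g$.
\end{theorem}

\subsection{The generating function}
Let $\mu$ be the M\"obius function and $B_m$ the Bernoulli numbers. Let $\delta_k$ be $1$ for even $k$ and $0$ for odd $k$. We define
\begin{gather*}
M_k=\frac1k\sum_{d|k}\mu(d)\,z^{k/d},\qquad
L_k=\log\frac{kM_k}{z^k}\,,\qquad
U_k=(1-L_k)M_k-\frac{z^k}{k}+\frac{\delta_k}{2k}\,,\\
b_m=\frac{B_{m+1}}{m(m+1)}\,,\qquad
\beta(z)=\sum_{m\geq1}b_m z^{-m},\qquad
\Psi_k(z)=U_k-\tfrac12L_k-\beta(M_k)\,,
\end{gather*}
all expanded in $1/z$. On the way to Theorem~\ref{thm:main}, we reprove the formula of Borinsky and Zagier \cite[Thm.~1.5 and App.~A]{Bor}.

\begin{theorem}
\label{thm:genfun}
We have $\Psi_k\in z^{-\lceil k/6\rceil}\Q[[1/z]]$ for all $k\geq 1$, and
\[
\sum_{g\geq2}\chi_g\,z^{1-g}\;=\;\sum_{k,\ell\geq1}\frac{\mu(\ell)}{\ell}\,\Psi_k(z^\ell)\,.
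\]
\end{theorem}

\subsection{Earlier work}
Kontsevich \cite{Kon} expressed the \emph{orbifold} Euler characteristic of $\GC_+^g$ through Bernoulli numbers; see also \cite{BV}. Getzler and Kapranov \cite[\S\S8--9]{GK} handled automorphisms by formal Gaussian integrals with one variable for each cycle length, and they obtained the ribbon graph analogue of Theorem~\ref{thm:genfun}. Other generating functions for commutative graph complexes appear in \cite{WZ,ST}.

We know of two earlier proofs of Theorem~\ref{thm:genfun}. Zagier derives it from the main theorem of Chan, Faber, Galatius, and Payne \cite{CFGP}, whose proof is a long analysis of orbigraphs. Borinsky \cite[\S\S3--8]{Bor} approximates the graph count by convergent integrals over shrinking polytopes and applies Laplace's method. The only earlier asymptotic analysis that we know is \cite[\S9]{Bor}.

From \cite{Bor} we take the counting scheme, the variables $y_k$ and their shift by $L_k$, and the observation that the terms $k=1,2$ dominate. The formal point of view is that of \cite{GK}. Three changes make the proof short.
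\begin{enumerate}
\item We never compare the graph count with a convergent integral. An exact substitution rule (Lemma~\ref{lmm:affine}) splits it into one-variable factors, and the same rule evaluates each factor by a difference equation. This removes the integration domains, tail bounds, and contour shifts of \cite[\S\S6--8]{Bor}.
\item We cut off the cycle lengths of automorphisms at $N$ and obtain an exact formula for every $N$. The order of vanishing of $\Psi_k$ then follows from counting half-edges. Afterwards, crude bounds suffice for all subdominant terms.
\item We evaluate the oscillating sum in odd rank from its differential equation (Lemma~\ref{lmm:ode}). This avoids a further use of Laplace's method and gives the second term.
\end{enumerate}
The two lemmas just named are standard in their own fields, and we include their proofs. We quote only textbook facts, chiefly the exponential formula, Stirling's series, and Euler's formula for $\zeta(2n)$.

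\subsection{Outline}
Section~\ref{sec:zeros} deduces the two corollaries from Theorem~\ref{thm:main}. Sections~\ref{sec:disc}--\ref{sec:eval} prove Theorem~\ref{thm:genfun}, and Section~\ref{sec:asymp} proves Theorems~\ref{thm:main} and~\ref{thm:odd}.

\section{The oscillating behavior near the zeros of the cosine}
\label{sec:zeros}

\begin{proof}[Proof of Corollaries~\ref{cor:ratio} and~\ref{cor:bound}]
As $\pi$ is irrational, $\cos\theta_g\neq0$. For odd $g$, Theorem~\ref{thm:main} gives
\[
\frac{\chi_g}{A_g\cos\theta_g}-1\;=\;\frac{\kappa_-\sin\theta_g+\bigO(g^{-1/2})}{\sqrt g\,\cos\theta_g}-\frac{\kappa_+}{\sqrt g}\,.
\]
This tends to $0$ if $\sqrt g\,|\cos\theta_g|\to\infty$. On a subsequence where $\sqrt g\,|\cos\theta_g|$ is bounded, we have $|\sin\theta_g|\to1$, and the expression stays away from $0$ because $\kappa_-\neq0$.

Fix the residue of $g$ modulo $4$. Modulo $\pi$, the angle $\theta_g$ is then $\sqrt{\pi g/4}$ plus a constant. This quantity is unbounded. It increases in steps that are at most $\sqrt{\pi/g}$ and asymptotic to $\sqrt{\pi/g}$. So it passes infinitely many zeros of the cosine, and the last $g$ before each zero has $\sqrt g\,|\cos\theta_g|\leq\sqrt\pi$.

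For $T\leq g\leq2T$ it passes $\bigO(\sqrt T)$ zeros, so $|\cos\theta_g|<\varepsilon$ for only $\bigO(\varepsilon T+\sqrt T)$ of these $g$. Summing over dyadic ranges, we find that $\bigO(T^{3/4})$ odd $g\leq T$ have $|\cos\theta_g|<g^{-1/4}$, and that $\bigO(\sqrt T)$ have $|\cos\theta_g|<g^{-1/2}$. This proves Corollary~\ref{cor:ratio} and the count in Corollary~\ref{cor:bound}.

Finally, $|\cos\theta_g|\geq g^{-1/2}$ implies $|\chi_g|\geq(1-\kappa_--o(1))A_g/\sqrt g$, and $\kappa_-=0.606\ldots<1$. This gives the bound for odd $g$. The bound for even $g$ is immediate.
\end{proof}

\section{From connected graphs to all graphs}
\label{sec:disc}

Since $3|V_G|\leq2|E_G|$, a graph with $|E_G|-|V_G|=n$ has at most $3n$ edges. We may therefore define
\[
Z\;=\;\sum\nolimits_G(-1)^{|E_G|}\,z^{|V_G|-|E_G|}\;\in\;\Q[[1/z]]\,,
\qquad \log Z\;=\;\sum_{n\geq1}\gamma_n z^{-n},
\]
where $G$ runs over the isomorphism classes of all even-orientable graphs, possibly disconnected or empty.

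\begin{proposition}
\label{prop:disc}
For all $n\geq1$, we have $\chi_{n+1}=\sum_{\ell|n}\frac{\mu(\ell)}{\ell}\,\gamma_{n/\ell}$.
\end{proposition}
\begin{proof}
Exchanging two isomorphic components with $s$ edges each permutes the edges with sign $(-1)^s$. So a graph is even-orientable exactly if its components are and no component with an odd number of edges is repeated. A connected even-orientable graph of rank $g$ thus contributes to $Z$ the factor $(1-z^{1-g})^{-1}$ if its number of edges is even, and the factor $1-z^{1-g}$ otherwise. Hence $Z=\prod_{g\geq2}(1-z^{1-g})^{-\chi_g}$. Take logarithms and apply M\"obius inversion.
\end{proof}

\section{Half-edge labeled graphs and Gaussian averages}
\label{sec:count}

A graph with half-edges $1,\ldots,h$ is a pair $(E,V)$ of set partitions of $\{1,\ldots,h\}$, where the blocks of $E$ have size $2$ and those of $V$ have size at least $3$. Its automorphisms are the permutations $\alpha\in\SG_h$ that preserve $E$ and $V$. We write $\alpha_E$ and $\alpha_V$ for the induced permutations of the blocks, and $c(\,\cdot\,)$ for the number of cycles of a permutation. For $N\geq0$, let
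\begin{equation}
\label{eq:ZN}
Z_N\;=\;\sum_{h\geq0}\frac1{h!}\sum_{(E,V,\alpha)}(-1)^{c(\alpha_E)}\,z^{|V|-h/2},
\end{equation}
where $\alpha$ runs over those automorphisms of $(E,V)$ whose cycles on $\{1,\ldots,h\}$ all have length at most $N$.

\begin{lemma}
\label{lmm:cutoff}
If $6n\leq N$, then $Z_N$ and $Z$ have the same coefficient of $z^{-n}$.
\end{lemma}
\begin{proof}
Only $h\leq6n$ contributes to this coefficient, so the restriction on $\alpha$ is vacuous. An isomorphism class $G$ has $h!/|\Aut G|$ labeled representatives. The average of $(-1)^{c(\alpha_E)}=(-1)^{|E|}\sign(\alpha_E)$ over $\Aut G$ is $(-1)^{|E|}$ if $G$ is even-orientable. Otherwise it is $0$, as the average of a nontrivial character.
\end{proof}

Fix $N\geq1$, put $z=u^{-2}$, and let $R=\C[X_1,\ldots,X_N][[u]]$. For $f\in R$, let $\langle f\rangle\in\C[[u]]$ be the coefficientwise expectation, with $X_1,\ldots,X_N$ independent standard normal variables. Only expectations of polynomials occur in this definition. Recall that $\langle X_k^m\rangle$ is the number of perfect matchings of $m$ objects. We set
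\[
x_k=u^k\bigl(i\sqrt k\,X_k-\delta_k\bigr)\ \text{ for }k\leq N,\qquad
x_k=0\ \text{ for }k>N,\qquad
y_k=\sum_{\ell\geq1}\frac{x_{k\ell}}{\ell}\,.
\]
For a permutation $\alpha$, let $x^\alpha$ be the monomial with one factor $x_k$ for each $k$-cycle of $\alpha$.

\begin{proposition}
\label{prop:wick}
We have $Z_N=\langle e^W\rangle$, where
\[
W\;=\;\sum_{k=1}^N\frac{z^k}{k}\left(e^{y_k}-1-x_k-\frac{x_k^2+x_{2k}}2\right)\;\in\;uR\,.
\]
\end{proposition}
\begin{proof}
We first sum over $E$ for a fixed $\alpha$ with cycles of length at most $N$. The matching $E$ may join a $k$-cycle of $\alpha$ to another $k$-cycle, in $k$ ways, which gives one orbit of $k$ edges. If $k$ is even, it may instead join opposite points of the cycle, which gives one orbit of $k/2$ edges. There are no other possibilities. In Eq.~\eqref{eq:ZN}, an orbit of $j$ edges has weight $-z^{-j}$, so the two options have total weights $-ku^{2k}$ and $-\delta_ku^k$. These are $\langle(i\sqrt k\,u^kX_k)^2\rangle$ and the constant part of $x_k$. Expanding $x^\alpha$ therefore gives
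\[
\langle x^\alpha\rangle\;=\;\sum\nolimits_E(-1)^{c(\alpha_E)}z^{-h/2}.
\]
If $\alpha$ has a cycle longer than $N$, then $x^\alpha=0$. So it remains to prove
\begin{equation}
\label{eq:polya}
\sum_{h\geq0}\frac1{h!}\sum_{(V,\alpha)}z^{|V|}\,x^\alpha\;=\;e^W,
\end{equation}
where $\alpha\in\SG_h$ is any permutation that preserves $V$. The sum converges in $R$, as $z^{|V|}x^\alpha$ is divisible by $u^{h-2|V|}$ and $h-2|V|\geq h/3$.

Eq.~\eqref{eq:polya} is an instance of P\'olya's composition rule for cycle indices \cite{BLL}, which we verify. A pair $(V,\alpha)$ splits into pieces, one for each cycle of $\alpha_V$. Consider a piece with $k$ blocks of size $d$. Choose one block and an ordering $p_1,\ldots,p_d$ of it, in one of $k\cdot d!$ ways. The piece together with this choice amounts to the list of its $kd$ points $\alpha^j(p_m)$, $0\leq j<k$, and the permutation $\tau\in\SG_d$ that $\alpha^k$ induces on the chosen block. The list and $\tau$ are arbitrary, and each $\ell$-cycle of $\tau$ gives a $k\ell$-cycle of $\alpha$. So the pieces with $k$ blocks have the exponential generating function
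\[
\frac{z^k}{k}\sum_{d\geq3}\frac1{d!}\sum_{\tau\in\SG_d}\ \prod_{\text{cycles $\rho$ of $\tau$}}x_{k|\rho|}\,.
\]
By the exponential formula \cite[\S5.1]{Sta}, the sum over all $d\geq0$ would be $e^{y_k}$, and the terms $d\leq2$ give $1+x_k+(x_k^2+x_{2k})/2$. So this is the $k$-th summand of $W$, and it is divisible by $u^k$. Applying the exponential formula to the set of pieces gives Eq.~\eqref{eq:polya}.
\end{proof}

\section{Evaluating the partition function}
\label{sec:eval}

We will factor $Z_N$ exactly.

\begin{proposition}
\label{prop:product}
For all $N\geq0$, we have $Z_N=\exp(\Psi_1+\cdots+\Psi_N)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:genfun}]
By Lemma~\ref{lmm:cutoff}, the coefficients of $z^{-n}$ in $Z_k$ and $Z_{k-1}$ agree for $6n<k$. So $\Psi_k=\log(Z_k/Z_{k-1})$ lies in $z^{-\lceil k/6\rceil}\Q[[1/z]]$. Letting $N\to\infty$ gives $\log Z=\sum_k\Psi_k$, and Proposition~\ref{prop:disc} finishes the proof.
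\end{proof}

Proposition~\ref{prop:product} needs two lemmas. Write $|X|^2=\sum_kX_k^2$. We call $S\in R$ an \emph{action} if $S\equiv-|X|^2/2 \pmod u$, and we define its \emph{partition function} as
\[
I(S)\;=\;\bigl\langle\exp\bigl(S+|X|^2/2\bigr)\bigr\rangle\;\in\;1+u\C[[u]]\,.
\]
Note that $I(S+a)=e^aI(S)$ for $a\in u\C[[u]]$, and that $I$ turns a sum of actions in disjoint sets of variables into a product.

\begin{lemma}
\label{lmm:affine}
Let $Y=\Lambda X+\eta$, where the matrix $\Lambda$ and the vector $\eta$ have entries in $\C[[u]]$ and $Y\equiv X\pmod u$. Then every action $S$ satisfies $I(S(Y))=I(S(X))/\det\Lambda$.
\end{lemma}
\begin{proof}
First let $f$ be a polynomial, and let $\Lambda$ and $\eta$ be real and close to $\mathrm{Id}$ and $0$. The ordinary change of variables in a Gaussian integral gives
\begin{equation}
\label{eq:subst}
\det\Lambda\cdot\bigl\langle f(Y)\,e^{(|X|^2-|Y|^2)/2}\bigr\rangle\;=\;\langle f(X)\rangle\,.
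\end{equation}
By Gaussian decay, we may differentiate under the integral sign any number of times at $(\Lambda,\eta)=(\mathrm{Id},0)$. So Eq.~\eqref{eq:subst} is also an identity of formal power series in the entries of $\Lambda-\mathrm{Id}$ and $\eta$, with the average taken coefficientwise. We may substitute elements of $u\C[[u]]$ for these entries, and the result extends coefficientwise to all $f\in R$. Take $f=\exp(S+|X|^2/2)$.
\end{proof}

For $v\in u\C[[u]]$, the following series is an action in one variable:
\[
\sigma(X,v)\;=\;v^{-2}\bigl(e^{ivX}-1-ivX\bigr)\;=\;-\frac{X^2}2-\frac{ivX^3}6+\cdots.
\]
We will use the following identity twice. If $v^{-2}=M=\lambda e^L$ and $y=L+ivY$, then
\begin{equation}
\label{eq:shift}
\lambda(e^y-1)-My\;=\;\sigma(Y,v)+(1-L)M-\lambda\,.
\end{equation}

\begin{lemma}
\label{lmm:stirling}
For nonzero $v\in u\C[[u]]$, we have $I(\sigma(X,v))=\exp(-\beta(v^{-2}))$.
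\end{lemma}
\begin{proof}
Since $\sigma(-X,-u)=\sigma(X,u)$, the series $I(\sigma(X,u))$ is even in $u$. Write it as $Q(z)\in1+z^{-1}\C[[1/z]]$. Substitution commutes with averaging, so $I(\sigma(X,v))=Q(v^{-2})$ for every $v$.

Apply integration by parts, $\langle f'-Xf\rangle=0$, to $f=\exp(\sigma(X,u)+X^2/2)$. As $f'-Xf=iu^{-1}(e^{iuX}-1)f$, we get
\[
Q(z)\;=\;\langle f\rangle\;=\;\langle e^{iuX}f\rangle\;=\;I\bigl(\sigma(X,u)+iuX\bigr)\,.
\]
The last action is the left side of Eq.~\eqref{eq:shift} for $\lambda=z$, $M=z-1$, and $y=iuX$. Here $L=\log(1-u^2)$ and $v=ue^{-L/2}$, so $Y=e^{L/2}X+iL/v\equiv X\pmod u$. The constant $(1-L)M-\lambda=-1-(z-1)L$ is divisible by $u$. Lemma~\ref{lmm:affine} gives
\[
\log Q(z)-\log Q(z-1)\;=\;-1-\bigl(z-\tfrac12\bigr)L\,.
\]
Stirling's series \cite[\S5.11]{DLMF} states that $\log\Gamma(z)-(z-\frac12)\log z+z-\frac12\log2\pi$ has the asymptotic expansion $\beta(z)$ as $z\to+\infty$. Together with $\Gamma(z)=(z-1)\Gamma(z-1)$, it gives
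\[
\beta(z)-\beta(z-1)\;=\;1+\bigl(z-\tfrac12\bigr)L\,.
\]
So $\log Q+\beta\in z^{-1}\C[[1/z]]$ is invariant under $z\mapsto z-1$. It must vanish, as a leading term $az^{-m}$ would change the coefficient of $z^{-m-1}$ by $ma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
The case $N=0$ is trivial. For $N\geq1$, Proposition~\ref{prop:wick} gives $Z_N=I(S)$ with $S=W-|X|^2/2$. By the definition of $x_k$,
\[
-\frac{X_k^2}2\;=\;\frac{z^k}{2k}\,x_k^2+\delta_k\frac{z^{k/2}}k\,x_k+\frac{\delta_k}{2k}\,.
\]
Summed over $k$, the first two terms cancel the terms $x_k^2$ and $x_{2k}$ in $W$. Moreover, $\sum_{k|m}kM_k=z^m$ implies $\sum_kM_ky_k=\sum_mz^mx_m/m$. Hence
\[
S\;=\;\sum_{k=1}^N\left(\frac{z^k}k\bigl(e^{y_k}-1\bigr)-M_ky_k+\frac{\delta_k}{2k}\right).
\]
Put $v_k=\sqrt k\,u^ke^{-L_k/2}$, so that $v_k^{-2}=M_k$, and define $Y_k$ by $y_k=L_k+iv_kY_k$. Eq.~\eqref{eq:shift} with $\lambda=z^k/k$ gives
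\[
S\;=\;\sum_{k=1}^N\bigl(\sigma(Y_k,v_k)+U_k\bigr)\,.
\]

We check that Lemma~\ref{lmm:affine} applies. In $kM_k/z^k=\sum_{d|k}\mu(d)u^{2k(1-1/d)}$, the divisor $d=2$ contributes $-u^k$, and the divisors $d\geq3$ contribute higher powers. So $L_k\equiv-\delta_ku^k$ and $y_k\equiv x_k$ modulo $u^{k+1}$. It follows that $Y_k\in R$ and $Y_k\equiv X_k\pmod u$. Also, $(1-L)e^L-1=-L^2/2+\bigO(L^3)$ shows that $U_k\equiv(\delta_k-z^kL_k^2)/(2k)\equiv0\pmod u$. Finally, $Y_k$ is an affine function of $X_k,X_{2k},\ldots$, in which $X_k$ has the coefficient $e^{L_k/2}$. So the substitution is triangular, with determinant $\prod_ke^{L_k/2}$. Lemmas~\ref{lmm:affine} and~\ref{lmm:stirling} now give
\[
Z_N\;=\;\prod_{k=1}^Ne^{U_k-L_k/2}\,I\bigl(\sigma(X_k,v_k)\bigr)\;=\;\prod_{k=1}^Ne^{\Psi_k}.\qedhere
\]
\end{proof}

\section{Asymptotic analysis of the coefficients}
\label{sec:asymp}

Euler's formula for $\zeta(2n)$ and the vanishing of $B_3,B_5,\ldots$ give, for all $m\geq1$,
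\begin{equation}
\label{eq:euler}
b_m\;=\;-2\Re(i^{m+1})\,\zeta(m+1)\,\frac{(m-1)!}{(2\pi)^{m+1}}\,,
\qquad\text{so}\qquad |b_m|\leq\frac{(m-1)!}{(2\pi)^m}\,.
\end{equation}
Let $a_n$ be the coefficient of $z^{-n}$ in $-\beta(M_2)$. We write $K$ for a constant that may grow from line to line.

\begin{proposition}
\label{prop:dominant}
We have $a_n=\bigO(K^nn^{n/2})$ and
\[
\chi_{n+1}\;=\;-b_n+a_n+\tfrac12\delta_n\,b_{n/2}+\bigO(K^nn^{n/3})\,.
\]
\end{proposition}
\begin{proof}
For $|z|\geq4$, we have $|kM_k/z^k-1|\leq\sum_{j\geq1}4^{-j}=\frac13$. So the expansions of $L_k$ and $1/M_k$ converge there, and $|L_k|\leq1\leq|M_k|\leq2\cdot4^k$ on the circle $|z|=4$.

By Cauchy's estimate, the coefficient of $z^{-n}$ in $U_k-L_k/2$ is $\bigO(4^{n+k})$. The one in $M_k^{-m}$ has modulus at most $4^n$, and it vanishes if $km>n$. So the one in $\beta(M_k)$ has modulus at most $4^n\sum_{m\leq n/k}(m-1)!\leq4^nn^{n/k}$. This proves the bound on $a_n$.

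Only $k\leq6n$ contributes to the coefficient $\gamma_n$ of $\log Z=\sum_k\Psi_k$, and $M_1=z$. Hence
\[
\gamma_n\;=\;-b_n+a_n+\bigO(K^nn^{n/3})\,.
\]
Insert this into Proposition~\ref{prop:disc}. The term $\ell=2$ gives $\frac12\delta_nb_{n/2}+\bigO(K^nn^{n/4})$, and the terms $\ell\geq3$ give $\bigO(K^nn^{n/3})$.
\end{proof}

To evaluate $a_{2r}$, we use the entire function
\[
F_r(t)\;=\;\sum_{\ell\geq0}\frac{(r+\ell-1)!}{(r-1)!}\,\frac{t^{2\ell}}{(2\ell)!}\,.
\]
This is Kummer's function ${}_1F_1(r;\frac12;t^2/4)$, whose behavior for large $r$ is classical \cite[\S13.8(iii)]{DLMF}. We derive the two terms that we need by the Liouville--Green method \cite[Ch.~6]{Olv}.

\begin{lemma}
\label{lmm:ode}
Fix $t\in\C$ with $\Re t>0$ and put $\nu=\sqrt{r+1/2}$. As $r\to\infty$,
\[
F_r(t)\;=\;\frac12\,e^{\nu t+t^2/8}\left(1+\frac{t^3-36t}{96\,\nu}+\bigO(\nu^{-2})\right).
\]
\end{lemma}
\begin{proof}
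Comparing coefficients shows that $F_r''(s)=rF_r(s)+\frac s2F_r'(s)$. So $f(s)=e^{-s^2/8}F_r(s)$ solves
\[
f''=(\nu^2+q)f,\qquad f(0)=1,\quad f'(0)=0,\qquad\text{where } q(s)=\frac{s^2}{16}-\frac34\,.
\]
Variation of constants gives $f(s)=\cosh(\nu s)+\nu^{-1}\int_0^s\sinh(\nu(s-p))\,q(p)f(p)\,\dd p$. For $w(s)=2e^{-\nu s}f(s)$, this reads
\[
w(s)\;=\;1+e^{-2\nu s}+\frac1{2\nu}\int_0^s\bigl(1-e^{-2\nu(s-p)}\bigr)\,q(p)\,w(p)\,\dd p\,.
\]
Let $s$ lie on the segment from $0$ to $t$, and integrate along this segment. Both exponentials then have modulus at most $1$, so $\max|w|\leq2+\bigO(\nu^{-1})\max|w|$. Thus $w$ is bounded uniformly for large $\nu$, and so $w(s)=1+e^{-2\nu s}+\bigO(\nu^{-1})$. Insert this into the integral for $s=t$. The moduli of $e^{-2\nu p}$ and $e^{-2\nu(t-p)}$ have integrals $\bigO(\nu^{-1})$ over the segment. Hence $w(t)=1+\frac1{2\nu}\int_0^tq(p)\,\dd p+\bigO(\nu^{-2})$, which is the claim.
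\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be even. Proposition~\ref{prop:dominant} and Eq.~\eqref{eq:euler} give
\[
\chi_g\;=\;(-1)^{g/2}\,\frac{2\,\zeta(g)\,(g-2)!}{(2\pi)^g}+\bigO(K^gg^{g/2})\,.
\]
The claim follows from $\zeta(g)=1+\bigO(2^{-g})$ and $(g-2)!=\sqrt{2\pi}\,g^{g-3/2}e^{-g}(1+\bigO(1/g))$.

Now let $g=2r+1$, so that $b_{g-1}=0$. Expand $M_2^{-m}=2^mz^{-2m}(1-1/z)^{-m}$ by the binomial series, put $m=r-\ell$, and use Eq.~\eqref{eq:euler}:
\[
a_{2r}\;=\;-\sum_{\ell=0}^{r-1}2^{r-\ell}\,b_{r-\ell}\binom{r+\ell-1}{2\ell}
\;=\;\Re\sum_{\ell=0}^{r-1}\zeta(r-\ell+1)\,(i\pi)^{\ell-r-1}\,\frac{(r+\ell-1)!}{(2\ell)!}\,.
\]
We replace each value of $\zeta$ by $1$ and extend the sum to all $\ell\geq0$. As $|\zeta(m+1)-1|\leq2^{1-m}$ for $m\geq1$, this changes the first factor of the $\ell$-th term by at most $2^{1+\ell-r}$, both for $\ell<r$ and for $\ell\geq r$. The total error is at most
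\[
\frac{(r-1)!}{\pi^{r+1}}\cdot2^{1-r}F_r\bigl(\sqrt{2\pi}\bigr)\;=\;o\left(\frac{(r-1)!}{\pi^{r+1}}\right)
\]
by Lemma~\ref{lmm:ode}. The terms $\frac12b_r$ and $\bigO(K^{2r}(2r)^{2r/3})$ in Proposition~\ref{prop:dominant} are also $o((r-1)!/\pi^{r+1})$. With $t=\sqrt{\pi/2}\,(1+i)$, so that $t^2=i\pi$, we obtain
\[
\chi_g\;=\;\frac{(r-1)!}{\pi^{r+1}}\Bigl(\Re\bigl(i^{-r-1}F_r(t)\bigr)+o(1)\Bigr)\,.
\]
Apply Lemma~\ref{lmm:ode} with $\nu=\sqrt{g/2}$. We have
\[
i^{-r-1}e^{\nu t+t^2/8}=e^{\sqrt{\pi g/4}}\,e^{i\theta_g},\qquad
\frac{t^3-36t}{96\,\nu}=-\frac{\kappa_++i\kappa_-}{\sqrt g}\,,
\]
and Stirling's formula gives
\[
\frac{(r-1)!}{2\pi^{r+1}}\;=\;\frac{\sqrt2}g\left(\frac g{2\pi e}\right)^{g/2}\bigl(1+\bigO(1/g)\bigr)\,.
\]
Therefore
\[
\chi_g\;=\;A_g\left(\Re\Bigl(e^{i\theta_g}\Bigl(1-\frac{\kappa_++i\kappa_-}{\sqrt g}\Bigr)\Bigr)+\bigO(1/g)\right),
\]
which is the stated formula.
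\end{proof}

\subsection{Extension to the odd graph complex}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $C_1\to C_0$ be the rational cellular chain complex of a graph. The permutation representation on the half-edges is the direct sum of $C_1$ and the permutation representation on the edges. So an automorphism $\alpha$ has determinant $\sign(\alpha)\sign(\alpha_E)$ on $C_1$, and
\[
\sign(\alpha_E)\det(\alpha_{H_0})\det(\alpha_{H_1})\;=\;\sign(\alpha_E)\det(\alpha_{C_0})\det(\alpha_{C_1})\;=\;\sign(\alpha)\sign(\alpha_V)\,.
\]
Exchanging two isomorphic components with $s$ vertices each thus has the sign $(-1)^s$. Hence Proposition~\ref{prop:disc} and Lemma~\ref{lmm:cutoff} carry over, with vertices in place of edges and the weight $(-1)^{c(\alpha_V)}\sign(\alpha)$ in Eq.~\eqref{eq:ZN}.

Here $\sign(\alpha)$ has one factor $-1$ for each cycle that $E$ joins to itself, because the other cycles come in pairs of equal length. So Proposition~\ref{prop:wick} holds with $x_k=u^k(\sqrt k\,X_k-\delta_k)$ and with $-W$ in place of $W$. As a function of the $x_k$, the action $S$ changes its sign. We repeat the proof of Proposition~\ref{prop:product} with $-iv_k$ in place of $v_k$. Since $(-iv_k)^{-2}=-M_k$ and $\beta$ is odd, $\Psi_k$ is replaced by $-U_k-L_k/2+\beta(M_k)$. So Proposition~\ref{prop:dominant} holds for $-\chi(\GC_-^{n+1})$, and the proof of Theorem~\ref{thm:main} applies unchanged.
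\end{proof}

\end{document}
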